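\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title{On the Exact Range of a Theorem of Baxter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all weights $\nu$ for which the recurrence coefficients of
polynomials orthogonal on the unit circle are $\nu$-summable exactly when the
Fourier coefficients of the reciprocal of the density are. They include every
nondecreasing weight, whatever its growth, but not every Beurling weight. We
solve the same problem for the scattering function and for the logarithm of
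the density. The first two criteria hold in separable Banach lattices of
summable sequences.
\end{abstract}

\section{Introduction}

Few results on orthogonal polynomials on the unit circle $\T$ match a rate of
decay of the recurrence coefficients exactly with a property of the measure.
Baxter's theorem is one of them, and our purpose is to find out how far it
extends. Let $d\mu=w\,d\theta/2\pi+d\mu_s$, with $\mu_s$ singular, be a
probability measure on $\T$ with infinite support. Its monic orthogonal
polynomials $\Phi_n$ and their reversals
$\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$ obey
\[
\Phi_{n+1}^*(z)=\Phi_n^*(z)-\alpha_n z\Phi_n(z),\qquad n\ge0,
\]
and $\mu\mapsto\{\alpha_n\}$ is a bijection onto the sequences with
$|\alpha_n|<1$ \cite{Simon}. Since $\alpha_{n-1}$ enters at frequency $n$, we
work with
\[
a=\{a_n\}_{n\ge1},\qquad a_n=-\alpha_{n-1}.
\]

By a \emph{weight} we mean an arbitrary sequence $\nu(n)\ge1$, $n\ge1$,
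extended to $\Z$ by $\nu(0)=1$ and $\nu(-n)=\nu(n)$. The space $\ell_\nu$ of
sequences $\{u_n\}_{n\ge1}$ and the space $\cA_\nu$ of functions
$\sum_{n\in\Z}u_nz^n$ on $\T$ are defined by
$\|u\|_\nu=\sum\nu(n)|u_n|<\infty$. Thus $\cA_1$ is the Wiener algebra. If
$\nu(m+n)\le\nu(m)\nu(n)$ on $\Z$, then $\nu$ is a \emph{Beurling weight}. In
this case $\cA_\nu$ is an algebra, the shift of index from $\alpha$ to $a$ is
immaterial, and
\[
R=\lim_{n\to\infty}\nu(n)^{1/n}=\inf_{n\ge1}\nu(n)^{1/n}
\]
exists. A Beurling weight is \emph{strong} if $R=1$. We write $\cB$ for the
class of measures with $\mu_s=0$ whose density is strictly positive and lies
in $\cA_1$.

\begin{theorem}[Baxter \cite{Baxter}; see {\cite[Ch.~5]{Simon}}]\label{thm:Baxter}
For a strong Beurling weight $\nu$, one has $a\in\ell_\nu$ if and only if
$\mu\in\cB$ and $\log w\in\cA_\nu$.
\end{theorem}

For faster decay, Nevai and Totik \cite{NT} expressed
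$\limsup|\alpha_n|^{1/n}$ through the radius of convergence of the inverse
Szeg\H{o} function, and Gubkin \cite[Theorem 2.1]{Gubkin} computed the order
of that function when it is entire. For any Beurling weight, Deift and
\"Ostensson \cite{DO} proved that $a\in\ell_\nu$ if $\mu\in\cB$ and
$w\in\cA_\nu$ has no zeros in $1/R\le|z|\le R$. The closest work is that of
Geronimo and Mart\'{\i}nez-Finkelshtein \cite[Theorem 4]{GM}, who stated the
following implications for Beurling weights with $R>1$.
\begin{itemize}
\item[(I)] If $\mu_s=0$ and $\log(|p|^2w)\in\cA_\nu$ for some polynomial $p$
without zeros on $\T$, then $a\in\ell_\nu$.
\item[(II)] If $a\in\ell_\nu$ and $1/w$ has no zeros on $|z|=R$, then there is
such a polynomial.
\end{itemize}
Counterparts on the real line, for increasing Beurling weights, are in
\cite{Ger,GI}. A recent analogue for the $SU(2)$ nonlinear Fourier transform
\cite{Mn} concerns strong Beurling weights.

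The condition on the circle $|z|=R$ keeps (I) and (II) from being an
equivalence. The statement one would like to have is
\begin{equation}\label{main}
a\in\ell_\nu\quad\Longleftrightarrow\quad \mu\in\cB\ \text{ and }\ 1/w\in\cA_\nu .
\end{equation}
We prove that \emph{\eqref{main} holds for all $\mu$ if and only if}
\begin{equation}\label{cond}
\sup_{n,j\ge1}\frac{\nu(n)}{\nu(n+j)\nu(j)}<\infty
\quad\text{and}\quad
r:=\lim_{j\to\infty}\Big(\sup_{n\ge1}\frac{\nu(n)}{\nu(n+j)}\Big)^{1/j}\le1 .
\end{equation}
This covers all strong Beurling weights and all nondecreasing weights, however
fast or irregular their growth. For nondecreasing Beurling weights,
\eqref{main} can also be extracted from Theorem 2 and Lemma 2 of \cite{GM},
although it is not stated there. On the other hand, \eqref{main} fails for
some Beurling weights. It also turns out that (I) and (II) need a restriction
which is missing in the version of \cite{GM} that we cite: (I) is true exactly
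when $r\le1$, and (II) exactly when $r=1/R$. Both conditions hold for the
usual weights $R^{|n|}(1+|n|)^\beta$, $\beta\ge0$.

As in \cite{GM}, we pass through the scattering function. Its relation to the
recurrence coefficients has been studied in \cite{GC,DO,MMS,Simon2,BIK,KB}. We
first show that the two differ by a cubic term with a positive majorant, and
use this to find all spaces in which they decay together. We then construct a
Banach algebra which replaces $\cA_\nu$ when the latter is not an algebra, and
obtain the criterion for $1/w$. Both steps are carried out in general sequence
spaces. Finally we return to weights, show that Theorem \ref{thm:Baxter}
itself admits no further ones, and settle (I) and (II).

\section{Baxter's theorem in spaces of sequences}

We identify $x=\{x_n\}_{n\ge1}\in\ell^1$ with the function $\sum x_nz^n$. A
bar over a function denotes complex conjugation on $\T$, and $P$ is the
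projection of $\cA_1$ onto the frequencies $n\ge1$. The functions in $\cA_\nu$
without negative frequencies form the space $\cA_\nu^+$. Inequalities between
elements of $\cA_1^+$ are understood coefficientwise, and $[x]=\{|x_n|\}$.

For $x\in\ell^1$ and $u\in\cA_1^+$ put
\[
x\star u=P(x\bar u),\qquad\text{that is,}\qquad
(x\star u)_n=\sum_{j\ge0}x_{n+j}\overline{u_j}.
\]
Then $\|x\star u\|_1\le\|x\|_1\|u\|_1$, $(x\star u)\star v=x\star(uv)$, and
$P(\phi\bar u)=(P\phi)\star u$ for $\phi\in\cA_1$. The operator $Bx=x\star z$
is the backward shift. We also need the trilinear map
\[
T(x,y,u)_n=\sum_{i\ge0,\ j\ge1}x_{n+i}\,y_{n+i+j}\,u_{n+j},\qquad n\ge1 .
\]
Summing first over $i$ gives
\begin{equation}\label{Tstar}
T(x,y,u)\le u\star(y\star x)\qquad\text{for } x,y,u\ge0 .
\end{equation}
In particular $\|T(x,y,u)\|_1\le\|x\|_1\|y\|_1\|u\|_1$.

A \emph{lattice} will be a Banach space $X\subset\ell^1$, with norm
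$\|\cdot\|$, that has two properties. First, $[x]\le[y]$ and $y\in X$ imply
$x\in X$ and $\|x\|\le\|y\|$. Second, the finitely supported sequences belong
to $X$ and are dense in it. Then the tails of each $x\in X$ tend to zero in
norm, and the embedding in $\ell^1$ is bounded by the closed graph theorem.
Examples are $\ell_\nu$ and the intersection of $\ell^1$ with any weighted
$\ell^p$ space, $1\le p<\infty$. We consider the conditions
\begin{itemize}
\item[(Q)] $x\star y\in X$ for all $x,y\in X$;
\item[(K)] $T(x,y,u)\in X$ for all $x,y,u\in X$.
\end{itemize}
In either case the map in question is bounded, by the closed graph and uniform
boundedness theorems. It suffices to check the condition for equal,
nonnegative arguments of small norm. By \eqref{Tstar}, (Q) implies (K). Under
(Q) the operator $B$ is bounded on $X$, and $r$ denotes its spectral radius.

By Theorem \ref{thm:Baxter} with $\nu\equiv1$, $\mu\in\cB$ if and only if
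$a\in\ell^1$. We recall some standard facts about such measures (see
\cite[Ch.~5]{Simon} or \cite[Lemma 1]{GM}). The polynomials $F_m=\Phi_m^*$
have no zeros in $|z|\le1$, satisfy
\begin{equation}\label{rec}
F_0=1,\qquad F_m=F_{m-1}+a_mz^m\overline{F_{m-1}}\quad\text{on }\T,
\end{equation}
and converge in $\cA_1$ to the normalized inverse Szeg\H{o} function
\[
F=\exp(-P\log w),\qquad F\bar F=\mathrm{const}/w .
\]
Conversely, every $F\in\cA_1^+$ with $F(0)=1$ and no zeros in $|z|\le1$ comes
from a measure in $\cB$, namely the one with density proportional to
$1/(F\bar F)$.

The \emph{scattering function} is $\cS=\bar F/F$. We put
$G=\bar\cS=F/\bar F$ and
\[
s=PG,\qquad f=PF=F-1,\qquad h=P(F\bar F)=\mathrm{const}\cdot P(1/w).
\]
Thus $s$ consists of the conjugates of the negative Fourier coefficients of
$\cS$. From $F=G\bar F$ we obtain
\begin{equation}\label{ident}
f=s\star F=s+s\star f,\qquad h=f\star F,\qquad
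s=f\star F^{-1}=h\star F^{-2}.
\end{equation}

The main results are Theorems \ref{thm:scat}, \ref{thm:main} and
\ref{thm:weights}. We begin with two lemmas that compare $a$ and $s$. They
rest on a form of the Schur algorithm.

\begin{lemma}\label{lem:major}
For every $\mu\in\cB$ there is $g\in\ell^1$ such that
\[
x\le g\le x+T(g,g,g)
\]
both for $x=[a]$ and for $x=[s]$.
\end{lemma}

\begin{proof}
Let $G_m=F_m/\overline{F_m}=\sum_n\gamma_{m,n}z^n$. Then $G_m\to G$ in
$\cA_1$, and $\gamma_{m,n}=0$ for $n>m$. By \eqref{rec},
$G_m=(G_{m-1}+a_mz^m)/(1+\bar a_mz^{-m}G_{m-1})$, or
\begin{equation}\label{riccati}
G_m=G_{m-1}+a_mz^m-\bar a_mz^{-m}G_{m-1}G_m .
\end{equation}
Comparing coefficients, we find for $1\le n<m$ that
\begin{equation}\label{array}
\gamma_{m,m}=a_m,\qquad
\gamma_{m-1,n}-\gamma_{m,n}=E_{m,n}:=
\overline{\gamma_{m,m}}\sum_{\substack{i\ge0,\ j\ge1\\ i+j=m-n}}
\gamma_{m-1,n+i}\,\gamma_{m,n+j}.
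\end{equation}
Therefore, for $1\le n\le m$,
\begin{equation}\label{twoways}
\gamma_{m,n}=a_n-\sum_{n<k\le m}E_{k,n}=s_n+\sum_{k>m}E_{k,n}.
\end{equation}
Set $g_n=\sup_m|\gamma_{m,n}|$. Since $\|G_m\|_1$ is bounded, \eqref{riccati}
gives $\sum\|G_m-G_{m-1}\|_1<\infty$, and so $g\in\ell^1$. Clearly $[a]\le g$
and $[s]\le g$. Finally $\sum_{k>n}|E_{k,n}|\le T(g,g,g)_n$, so the upper
bounds follow from \eqref{twoways}.
\end{proof}

If $x\ge0$ and $\|x\|_1\le1/4$, the map
\[
\Psi_x(y)=x+T(y,y,y)
\]
is a contraction of the ball $\|y\|_1\le1/2$ into itself, and it preserves the
order of nonnegative sequences. Its fixed point is nonnegative.

\begin{lemma}\label{lem:pos}
Let $x\ge0$, $\|x\|_1\le1/4$ and $\sigma=\pm1$. There is exactly one
$\mu\in\cB$ with $s=\sigma x$, and for this measure
$\sigma a\ge x+T(x,x,x)$.
\end{lemma}

\begin{proof}
Since $\|s\|_1<1$, the equation $f=s+s\star f$ determines $f$, and hence
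$\mu$. For existence, observe that \eqref{array} determines the array
$\gamma_{m,n}$, $1\le n\le m$, from $a$, by increasing $m$ and decreasing $n$.
Changing the sign of $a$ changes the sign of the array, so we may take
$\sigma=1$.

Let $y$ be the fixed point of $\Psi_x$. Consider the system
\[
\gamma_{m,n}=x_n+\sum_{k>m}E_{k,n},\qquad 1\le n\le m,
\]
for an unknown array, with $E_{k,n}$ defined as in \eqref{array}. Iteration
from the zero array produces an increasing sequence of arrays with
$\gamma_{m,n}\le y_n$. Their limit is a solution with
$x_n\le\gamma_{m,n}\le y_n$. The numbers $a_m=\gamma_{m,m}\in[0,1/2]$ are
summable, so they define a measure in $\cB$. Our array satisfies
\eqref{array}, and is therefore the array of this measure. Hence
$s_n=\lim_m\gamma_{m,n}=x_n$, and
$a_n=x_n+\sum_{k>n}E_{k,n}\ge x_n+T(x,x,x)_n$.
\end{proof}

\begin{theorem}\label{thm:scat}
If a lattice $X$ satisfies {\rm(K)}, then for every $\mu\in\cB$
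\[
a\in X\quad\Longleftrightarrow\quad s\in X .
\]
Conversely, if $s\in X$ implies $a\in X$ for every $\mu\in\cB$, then $X$
satisfies {\rm(K)}.
\end{theorem}

\begin{proof}
Assume (K), let $x$ be one of $[a]$, $[s]$, and suppose that $x\in X$. Take
$g$ from Lemma \ref{lem:major}. Let $x'$ and $g'$ be obtained from $x$ and $g$
by replacing the entries of index $n<N$ by zeros. The $n$th entry of $T$
involves only indices $\ge n$, so $g'\le\Psi_{x'}(g')$.

For large $N$ we have $\|x'\|_1\le\|g'\|_1\le1/4$. Moreover $\|x'\|$ is then
so small that $\Psi_{x'}$ is a contraction of a ball of $X$ contained in
$\{\|y\|_1\le1/2\}$. Thus the fixed point $y$ of $\Psi_{x'}$ lies in $X$.
Since
\[
g'\le\Psi_{x'}(g')\le\Psi_{x'}^2(g')\le\dots\to y\quad\text{in }\ell^1,
\]
we get $g\in X$, and both $a$ and $s$ lie in $X$.

For the converse, Lemma \ref{lem:pos} shows that $T(x,x,x)\in X$ for all small
$x\ge0$ in $X$.
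\end{proof}

The same majorant gives a comparison that involves no space at all.

\begin{theorem}\label{thm:point}
For every $\mu\in\cB$ there is $u\in\cA_1^+$, $u\ge0$, such that for any two
sequences $x,y$ among $a,s,f,h$,
\[
|x_n|\le\sum_{j\ge0}u_j|y_{n+j}|,\qquad n\ge1 .
\]
Consequently $\|\nu x\|_{\ell^p}\le\|u\|_1\|\nu y\|_{\ell^p}$ for every
nondecreasing weight $\nu$ and all $1\le p\le\infty$.
\end{theorem}

\begin{proof}
The relation ``$[x]\le[y]\star u$ for some $u\ge0$ in $\cA_1^+$'' is
transitive, and by \eqref{ident} it holds between any two of $s,f,h$. So it
suffices to prove $g\le x\star u$ for $x=[a]$ and $x=[s]$, and then to add up
the finitely many functions $u$ that occur.

Let $g'$ be as above, with $\|g'\|_1<1$, and put $v=g\star g$,
$v'=g'\star g'$. By Lemma \ref{lem:major} and \eqref{Tstar},
\[
g\le x+g\star v,\qquad g'\le x+g'\star v'.
\]
Iterating the second inequality gives $g_n\le(x\star u)_n$ for $n\ge N$, with
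$u=(1-v')^{-1}$. Suppose that such a bound holds for all $n>M$. As $v$ has no
constant term, the first inequality gives $g_M\le x_M+(x\star(uv))_M$. So the
bound holds for $n\ge M$ with $1+u+uv$ in place of $u$. Finitely many steps
bring us to $n=1$. The last assertion follows from $\nu(n)\le\nu(n+j)$ and
Minkowski's inequality.
\end{proof}

To go from $h$ to $s$ in a general lattice we must know that
$x\mapsto x\star F^{-2}$ preserves $X$. Wiener's lemma is not available, since
$X$ need not be closed under multiplication. The following algebra is a
substitute.

\begin{lemma}\label{lem:alg}
Let $X$ satisfy {\rm(Q)}. There are a unital Banach algebra $\cC\subset\cA_1$
and a number $\lambda\ge\max(1,r)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $X$ embeds boundedly in $\cC$, conjugation is an isometry of
$\cC$, the trigonometric polynomials are dense in $\cC$, and $z$ has spectral
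radius $\lambda$.
\item[\rm(ii)] $\|x\star Pu\|\le\|x\|\,\|u\|_{\cC}$ for $x\in X$ and $u\in\cC$.
\item[\rm(iii)] $\sum|u_n|\lambda^{|n|}\le\|u\|_{\cC}$ for $u\in\cC$, and every
character of $\cC$ is the evaluation at a point of
$1/\lambda\le|z|\le\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $\|y\|\le\delta$ implies
\[
\|y\|_1\le\tfrac13,\qquad \|x\star y\|\le\tfrac13\|x\|,\qquad
\|y\star x\|\le\tfrac13\|x\|\qquad(x\in X).
\]
Call such $y\in X$ \emph{atoms}. A \emph{word} is a finite, possibly empty,
product of atoms and conjugates of atoms. Let $\cC$ consist of the sums
$u=\sum c_k\pi_k$ of words $\pi_k$ with $\sum|c_k|<\infty$, and let
$\|u\|_{\cC}$ be the infimum of $\sum|c_k|$. This is a Banach space, being a
quotient of an $\ell^1$ space, and its norm is submultiplicative. Every atom
is the limit of its truncations. So (i) holds if we define $\lambda$ as the
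spectral radius of $z$.

For two atoms $x,y$ we have
\[
x\bar y=x\star y+\overline{y\star x}+\sum_n x_n\overline{y_n}.
\]
Here $3(x\star y)$ and $3(y\star x)$ are atoms, and the constant has modulus
at most $1/9$. By induction on the length, every word is a finite combination,
with coefficients of total modulus at most $1$, of words that contain only
atoms or only conjugates. If $\pi$ is a nonempty product of atoms, then
$P\pi=\pi$ and $\|x\star\pi\|\le\|x\|$. If $\pi$ is empty or a product of
conjugates, then $P\pi=0$. This proves (ii). Taking $u=z^j$ in (ii) gives
$r\le\lambda$.

Since $1/z=\bar z$ also has spectral radius $\lambda$, we have $\lambda\ge1$,
and the spectrum of $z$ lies in $1/\lambda\le|z|\le\lambda$. Choose a
character $\chi$ with $|\chi(z)|=\lambda$. Given an atom $y$, change the
arguments of its entries to obtain an atom $y'$ with
$y'_n\chi(z)^n=|y_n|\lambda^n$. Then $\sum|y_n|\lambda^n=\chi(y')\le1$. The
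norm $\sum|u_n|\lambda^{|n|}$ is submultiplicative and invariant under
conjugation, so the inequality in (iii) follows. The assertion on characters
then follows from the density of the trigonometric polynomials.
\end{proof}

\begin{theorem}\label{thm:local}
Let $X$ be a lattice satisfying {\rm(Q)}, let $\rho=\max(1,r)$, and let
$\mu\in\cB$.
\begin{itemize}
\item[\rm(a)] If $a\in X$, then $f\in X$ and $h\in X$.
\item[\rm(b)] If $h\in X$, the Fourier series of $1/w$ converges absolutely
for $1\le|z|\le\rho$. If its sum has no zeros there, then $a\in X$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{thm:scat}, $s\in X$. Write $s=s'+s''$, where $s'$ is
finitely supported and $s''$ is so small that $y\mapsto s''\star y$ is a
contraction both in $X$ and in $\ell^1$. By \eqref{ident},
\[
f=(s+s'\star f)+s''\star f .
\]
The term in parentheses is in $X$, because $s'\star f$ is finitely supported.
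The equation therefore has a solution in $X$, and only one in $\ell^1$. Hence
$f\in X$, and $h=f+f\star f\in X$.

(b) The function $W=F\bar F=\mathrm{const}+h+\bar h$ belongs to $\cC$. By
Lemma \ref{lem:alg}(iii) it extends to $1/\lambda\le|z|\le\lambda$, which
gives the first assertion. Suppose that $W\ne0$ for $1\le|z|\le\rho$. By
Theorem \ref{thm:scat} it is enough to show that $s=h\star F^{-2}$ lies in
$X$.

If $\lambda>\rho$, the formula $F(z)=W(z)/\overline{F(1/\bar z)}$ continues
$F$ analytically to $|z|<\lambda$, without zeros in $|z|\le\rho$. The series
$F^{-2}=\sum c_jz^j$ thus has radius of convergence greater than $r$, and
$s=\sum\overline{c_j}B^jh$ converges in $X$.

If $\lambda=\rho$, then by symmetry $W$ has no zeros in
$1/\lambda\le|z|\le\lambda$, and we construct its logarithm in the usual way
(cf.\ \cite{DO}). Take a real trigonometric polynomial $W_0$ with
$|W-W_0|<|W_0|$ on this annulus. Then $W_0>0$ on $\T$. By the
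Fej\'er--Riesz theorem, $W_0=q\bar q$ with a polynomial $q$ that has no zeros
in $|z|\le\lambda$. The Taylor series of $\log q$ converges in $\cC$. So does
the series for $\log(W/W_0)$ in powers of $W/W_0-1$, an element of spectral
radius less than $1$. Hence $\log W\in\cC$. By Lemma \ref{lem:alg}(ii), the
operator $Ax=x\star P\log W$ is bounded on $X$. Since
$F^{-2}=\exp(-2P\log W)$, we obtain $s=e^{-2A}h\in X$.
\end{proof}

Our counterexamples use the following observation. If $tr>1$, then
$t^k\|B^k\|\ge(tr)^k$ is unbounded. By the uniform boundedness theorem there
is $y\in X$, which we may take nonnegative and of arbitrarily small norm, with
\begin{equation}\label{bad}
\sup_{k\ge0}\,t^k\|B^ky\|=\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be a lattice.
\begin{itemize}
\item[\rm(a)] The implication $a\in X\Rightarrow P(1/w)\in X$ holds for all
$\mu\in\cB$ if and only if $X$ satisfies {\rm(Q)}.
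\item[\rm(b)] The implication $P(1/w)\in X\Rightarrow a\in X$ holds for all
$\mu\in\cB$ if and only if $X$ satisfies {\rm(Q)} and $r\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:local}, since for $r\le1$ the
condition on zeros holds automatically.

For necessity in (a), let $a\in X$ be nonnegative and small. By \eqref{rec},
$F_m\ge1+\sum_{j\le m}a_jz^j$ and all coefficients increase with $m$. Using
\eqref{rec} once more,
\[
h\ge f\ge\sum_{m>j\ge1}a_ma_jz^{m-j}=a\star a .
\]
Thus $a\star a\in X$, which is (Q).

Now assume the implication in (b). Let $x\in X$ be nonnegative and small, and
take the measure with $F\bar F=c(1-x-\bar x)$, where $c>0$ is a constant. Then
$h=-cx\in X$, so $a\in X$. Also
\[
F^{-2}=\exp\Big(2P\sum_{k\ge1}\frac{(x+\bar x)^k}{k}\Big)\ge1+2x ,
\]
whence $-s=c\,x\star F^{-2}\ge c\,x\star x$. As $x\to0$ we have $F\to1$ in
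$\cA_1$, so $\|s\|_1\le1/4$ for small $x$. Lemma \ref{lem:pos} then gives
$-a\ge-s\ge c\,x\star x$. This proves (Q).

Suppose finally that $r>1$. Take $1/r<t<1$ and $y$ as in \eqref{bad} with
$t+\|y\|_1<1$, and let $F=1-tz-y$. Then $h=f\star F\in X$ by (Q). But
$F^{-1}\ge\sum t^kz^k$, so
\[
-s=(tz+y)\star F^{-1}\ge t^kB^ky\qquad\text{for every }k .
\]
Hence $s\notin X$, and $a\notin X$ by Theorem \ref{thm:scat}. This is a
contradiction.
\end{proof}

\begin{remark}
The radius in Theorem \ref{thm:local}(b) cannot be lowered. Given
$1\le\rho'<r$, take $1/r<t<1/\rho'$ in the last example. For small $y$, Lemma
\ref{lem:alg} shows that $F$ has no zeros in $|z|\le\rho'$. So $1/w$ has none
in $1\le|z|\le\rho'$, and yet $a\notin X$.
\end{remark}

\begin{remark}
The density of the finitely supported sequences was used in Theorems
\ref{thm:scat}, \ref{thm:local} and \ref{thm:main}. Weighted $\ell^\infty$
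spaces are covered by Theorem \ref{thm:point} when the weight is
nondecreasing, but we have no necessary and sufficient condition for them.
\end{remark}

\section{The admissible weights}

We can now say for which weights each of the three forms of Baxter's theorem
is true. The category argument in part (c) is modelled on those used for
functions that operate on $\cA_1$ \cite{HKKR}.

\begin{theorem}\label{thm:weights}
Let $\nu$ be an arbitrary weight. The condition $a\in\ell_\nu$ is equivalent,
for all $\mu$, to
\begin{itemize}
\item[\rm(a)] ``$\mu\in\cB$ and $1/w\in\cA_\nu$'' if and only if \eqref{cond}
holds;
\item[\rm(b)] ``$\mu\in\cB$ and $P\bar\cS\in\ell_\nu$'' if and only if, for
some constant $C$,
\begin{equation}\label{cubic}
\nu(n)\le C\,\nu(n+i)\,\nu(n+j)\,\nu(n+i+j),\qquad n,j\ge1,\ i\ge0;
\end{equation}
\item[\rm(c)] ``$\mu\in\cB$ and $\log w\in\cA_\nu$'' if and only if a constant
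multiple of $\{\nu(n)\}_{n\ge1}$ is a strong Beurling weight.
\end{itemize}
\end{theorem}

\begin{proof}
A multilinear map on $\ell_\nu$ is bounded if and only if it is bounded on the
normalized unit sequences. So for $X=\ell_\nu$ condition (Q) is the first half
of \eqref{cond}, and (K) is \eqref{cubic}. Also
$\|B^j\|=\sup_n\nu(n)/\nu(n+j)$. Thus (a) and (b) follow from Theorems
\ref{thm:main} and \ref{thm:scat}. Sufficiency in (c) is Theorem
\ref{thm:Baxter}.

For necessity in (c), suppose that $L(a)=\log F=-P\log w$ lies in $\ell_\nu$
for every $a$ in the open unit ball of $\ell_\nu$. By \eqref{rec}, the
function $F\in\cA_1$ depends continuously on $a\in\ell^1$. Hence so does each
coefficient of $L(a)$, and $\|L(a)\|_\nu$ is lower semicontinuous. By Baire's
theorem there are $a^0$, $M$ and $0<\varepsilon<1/2$ such that
\[
\|L(a^0+y)\|_\nu\le M\qquad\text{whenever }\|y\|_\nu\le2\varepsilon .
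\]
We may assume that $a^0$ is finitely supported and that its last nonzero entry
has index $N\ge2$. Let $F^0$ correspond to $a^0$, and put
$\Theta=\overline{F^0}/F^0$. The lowest frequency of $\Theta$ is $-N$, with
coefficient $\overline{a^0_N}$.

For $m>n>N$ take $y=\xi+\eta$, where
$\xi=\varepsilon e^{i\phi}z^m/\nu(m)$ and
$\eta=\varepsilon e^{i\psi}z^n/\nu(n)$. By \eqref{rec},
\[
L(a^0+y)=\log F^0+\log(1+\eta\Theta)
+\log\Big(1+\xi\,\frac{\Theta+\bar\eta}{1+\eta\Theta}\Big),
\]
and the last fraction is unimodular on $\T$. Expand in a Fourier series in
$\phi$. The term in $e^{i\phi}$ is
\[
\xi\,\frac{\Theta+\bar\eta}{1+\eta\Theta}
=\xi\bar\eta+(1-|\eta|^2)\,\xi\Theta\sum_{k\ge0}(-\eta\Theta)^k .
\]
Expanding also in $\psi$, we see that $\xi\bar\eta$ and
$(1-|\eta|^2)\xi\eta\Theta^2$ have $\ell_\nu$ norm at most $M$. Consequently
\[
\nu(m-n)\le C\nu(m)\nu(n),\qquad \nu(m+n-2N)\le C\nu(m)\nu(n),\qquad m>n>N .
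\]
The choice $n=2N\pm1$ shows that $\nu(m\pm1)/\nu(m)$ is bounded. With a larger
constant we therefore have $\nu(m\pm n)\le C\nu(m)\nu(n)$ for all
$m\ge n\ge1$, so that $C\nu$ is a Beurling weight. It is strong, because
$L(-tz)=-\sum t^nz^n/n$ lies in $\ell_\nu$ for every small $t>0$ and, by the
assumed equivalence, for every $0<t<1$.
\end{proof}

Condition \eqref{cond} holds if $\nu$ is the product of a nondecreasing weight
and a strong Beurling weight $\nu_1$, since then
$\nu(n)/\nu(n+j)\le\nu_1(j)\le\nu(j)$. The three classes in Theorem
\ref{thm:weights} are distinct. The weight $e^{n^2}$ is admissible in (a) but
not in (c). The weight equal to $n$ for even $n$ and to $1$ for odd $n$
violates \eqref{cond}. It satisfies \eqref{cubic}, because for even $n$ one of
$n+i$, $n+j$, $n+i+j$ is even.

Let now $\nu$ be a Beurling weight. The first half of \eqref{cond} holds, and
$\nu(1)/\nu(j+1)\le\|B^j\|\le\nu(j)$ gives $1/R\le r\le R$. No other
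restriction connects the two numbers.

\begin{example}\label{ex}
Let $R>1$ and $0\le\beta\le2\log R$. For $n\ge0$ put
$\log\nu(n)=n\log R+\sqrt n+k(n)$, where
\[
k(n)=\min\Big\{\tfrac12\sqrt{n-j^2},\ \beta\big((j+1)^2-n\big)\Big\}
\qquad\text{for } j^2\le n\le(j+1)^2 .
\]
Then $-\beta m\le k(n+m)-k(n)\le\frac12\sqrt m$ for $m,n\ge0$, and
$\sqrt{n+m}-\sqrt n\le\frac12\sqrt m$ for $m\le n$. It follows that
$\nu(n+m)\le\nu(n)\nu(m)$ and
\[
\nu(n)/\nu(n+m)\le(e^\beta/R)^m\le\nu(m).
\]
So $\nu$ is a Beurling weight with $\nu(n)^{1/n}\to R$, and it is increasing
if $\beta\le\log R$. Taking $n+m=j^2$ and letting $j\to\infty$, we find
$\|B^m\|=(e^\beta/R)^m$. Thus $r=e^\beta/R$ takes every value in $[1/R,R]$.
\end{example}

Our last theorem determines the range of (I) and (II), and of the product
theorem \cite[Theorem 3]{GM}. The latter says that if the densities $w_1$ and
$w_2$ have recurrence coefficients in $\ell_\nu$, then so does $w_1w_2$ after
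normalization.

\begin{theorem}\label{thm:Beurling}
Let $\nu$ be a Beurling weight with $R>1$.
\begin{itemize}
\item[\rm(a)] Each of \eqref{main}, {\rm(I)} and the product theorem holds for
all measures if and only if $r\le1$.
\item[\rm(b)] {\rm(II)} holds for all measures if and only if $r=1/R$.
\item[\rm(c)] If $r<R$, then $a\in\ell_\nu$ if and only if $\mu\in\cB$,
$1/w\in\cA_\nu$ and $P\big(1/(w\bar p^{\,2})\big)\in\ell_\nu$. Here $p$ is the
polynomial with $p(0)=1$ whose zeros are those of $1/w$ in $1<|z|\le r$,
counted with multiplicity.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The assertion on \eqref{main} is Theorem \ref{thm:weights}(a). As
$\cA_\nu$ is an algebra, \eqref{main} implies (I) and the product theorem.

Let $r>1$. Take $1/r<t<1$ and $y$ as in \eqref{bad} with $\|y\|_\nu<1$, and
let $F=(1-tz)(1-y)$. Then $\log(|1-tz|^2w)\in\cA_\nu$. The function
$\tilde G=(1-y)/(1-\bar y)$ lies in $\cA_\nu$, and
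$\tilde s=P\tilde G=-y\star(1-y)^{-1}\le-y$. From
\[
\frac{1-tz}{1-t\bar z}=-tz+\frac{1-t^2}{1-t\bar z}
\]
we obtain
\[
s=-tP(z\tilde G)+(1-t^2)\sum_{k\ge0}t^kB^k\tilde s .
\]
The first term is in $\ell_\nu$, and by \eqref{bad} the second is not. Hence
$a\notin\ell_\nu$ by Theorem \ref{thm:scat}, and (I) fails. By the same
theorem, the measures corresponding to the factors $1-tz$ and $1-y$ have
recurrence coefficients in $\ell_\nu$. So the product theorem fails too.

(b) Let $r=1/R$ and assume the hypotheses of (II). By Theorem
\ref{thm:local}(a), $F\in\cA_\nu^+$. It has no zeros on $|z|=R$, hence
finitely many in $1<|z|<R$. If $\zeta$ is one of them, then
\[
P\frac{F}{1-z/\zeta}=-\sum_{k\ge1}\zeta^kB^kf\in\ell_\nu ,
\]
because $|\zeta|r<1$. Repeating this we get $F=pH$, where $p$ is a polynomial
and $H\in\cA_\nu^+$ has no zeros in $|z|\le R$. This disk is the maximal ideal
space of $\cA_\nu^+$. Approximation by a polynomial, as in the proof of
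Theorem \ref{thm:local}, gives $\log H\in\cA_\nu^+$. Thus
$\log(|p|^2w)\in\cA_\nu$.

Now let $r>1/R$, and choose $\max(1,1/r)<\zeta_0<1/\tau<R$. Take a small $y$
as in \eqref{bad}, with $\zeta_0$ in the role of $t$. The equation
\[
f=-\tau z-y-y\star f
\]
has a solution in $\ell_\nu$ with real coefficients, and
$\|f+\tau z\|_\nu\to0$ as $y\to0$. By Rouch\'e's theorem, for small $y$ the
function $F=1+f$ has exactly one zero $\zeta$ in $|z|\le R$, and it is simple
and close to $1/\tau$. Being the only one it is real, and $\zeta_0<\zeta<R$.
Since $z\star f=0$, the equation says that $f=(-\tau z-y)\star F$. The measure
corresponding to $F$ therefore has $s=-\tau z-y\in\ell_\nu$. So
$a\in\ell_\nu$, and $1/w\ne0$ on $|z|=R$.

Suppose that $\log(|p|^2w)\in\cA_\nu$ for a polynomial $p$. Reflecting in $\T$
the zeros of $p$ inside the disk, and discarding those at the origin,
multiplies $|p|^2$ by a constant. So we may assume that $p(0)=1$ and $p\ne0$
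in $|z|\le1$. Then $F/p=\exp(-P\log(|p|^2w))$ is invertible in $\cA_\nu^+$,
and $p$ has the same zeros as $F$ in $|z|\le R$. It follows that
$F=(1-tz)\tilde F$, with $t=1/\zeta$ and $\tilde F$ invertible in
$\cA_\nu^+$. Put $\tilde G=\tilde F/\overline{\tilde F}\in\cA_\nu$. Multiply
the identity $(1-t\bar z)G=(1-tz)\tilde G$ by $\bar z$ and apply $P$. This
gives
\[
B(1-tB)s=(B-t)P\tilde G .
\]
The polynomial $z(1-tz)$ does not vanish at $z=t$. Dividing it by $z-t$ with
remainder, we conclude that $s=(1-\zeta B)x$ for some $x\in\ell_\nu$. Since
$\zeta<R$, we have $\zeta^kx_{n+k}\to0$ as $k\to\infty$, and so
$x_n=\sum_k\zeta^ks_{n+k}$. Hence $-x\ge\zeta_0^kB^ky$ for every $k$, contrary
to \eqref{bad}.

(c) By Theorem \ref{thm:local}(a) we may assume that $\mu\in\cB$ and
$1/w\in\cA_\nu$. As in the proof of that theorem, $F$ continues analytically
to $|z|<R$, and it has the same zeros as $1/w$ in $1<|z|<R$. The function
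$H=F/p$ is analytic and without zeros in a disk of radius greater than
$\max(1,r)$. So the maps $x\mapsto x\star H^{\pm2}$ are bounded on $\ell_\nu$.
Since $s=(h\star p^{-2})\star H^{-2}$, we have $s\in\ell_\nu$ if and only if
$h\star p^{-2}=\mathrm{const}\cdot P\big(1/(w\bar p^{\,2})\big)$ is in
$\ell_\nu$. Theorem \ref{thm:scat} completes the proof.
\end{proof}

\begin{remark}
By Example \ref{ex}, (II) fails for some increasing Beurling weights. Even for
$\nu(n)=R^{|n|}$, its hypothesis on $|z|=R$ cannot simply be dropped. For
$F=(1-z/R)^{1/2}$ we have $a\in\ell_\nu$ by \eqref{main}, but there is no
polynomial $p$ for which $F/p$ is continuous and nonzero at $z=R$. Thus the
passage from $\log(|p|^2w)$ to $1/w$ is needed in order to obtain an
equivalence.
\end{remark}

\end{document}
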